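\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\Cy}{\mathcal C}
\newcommand{\tZ}{\widetilde Z}
\DeclareMathOperator{\fw}{fw}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title{\Large The Kac-Ward formula beyond planarity:\\ sharp bounds on the number of determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a graph embedded in a closed surface of Euler genus $h$, the Ising partition function is a linear combination of the square roots of $2^h$ Kac-Ward determinants. It is shown that no shorter formula exists once the face-width is at least $3(2^h-1)$, even if each term is allowed its own non-backtracking flow matrix with arbitrary complex entries. As a consequence, the largest Pfaffian number of a graph of genus $g$ is exactly $4^g$. The face-width assumption cannot be dropped, since for some graphs $(1+h/4)2^{h/2}$ terms suffice. For every $3$-connected graph, however, the least number of sign-changing seams with which a single flow matrix yields the partition function equals the graph's Euler genus.
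\end{abstract}

\section{Preamble}

The Kac-Ward formula~\cite{KW52} expresses the zero-field Ising partition function of a planar graph through one determinant. Aizenman and Warzel~\cite{AW17} derive it from the zeta function of a general non-backtracking flow matrix, and extend it to certain non-planar models with tuned four-spin terms. For the pair interaction on a surface of Euler genus $h$, the known extensions use $2^h$ determinants. Flow matrices have many free parameters, so one may ask whether a better choice of them would shorten the formula. This note answers the question as follows.

\begin{enumerate}
\item[i)] For graphs embedded with sufficiently large face-width, exactly $2^h$ determinants are needed, whatever complex flow matrices are used (Theorem~\ref{thm:main}). This also determines the largest Pfaffian number in each genus (Corollary~\ref{cor:pf}).
\item[ii)] The same statement for all graphs, with $h$ the graph's Euler genus, is false (Theorem~\ref{thm:counter}). The cubic lattice nevertheless needs a number of terms exponential in its volume (Theorem~\ref{thm:3d}).
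\item[iii)] If the terms are obtained from one arbitrary flow matrix by reversing the couplings along seams, then for every $3$-connected graph the least number of seams is its Euler genus (Theorem~\ref{thm:seams}).
\end{enumerate}

The closest earlier results are of three kinds. Loebl and Masbaum~\cite{LM11} proved that $4^g$ terms are needed for a graph of orientable genus $g$, provided the terms are Pfaffians with entries of sign $\pm1$ and share the same signs within each vertex gadget. Gobron~\cite{Gob13} allowed complex antisymmetric vertex weights and proved that a single term suffices only for planar graphs; he noted the lack of a lower bound in higher genus. For perfect matchings, Pant and Singh~\cite{PS26a} recently showed that $(8/3)^g$ Pfaffians may be needed in genus $g$, against the upper bound $4^g$.

Throughout, the couplings are independent variables. Nothing is claimed about identities which hold only at special couplings, such as homogeneous ones.

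\section{The Kac-Ward formula on surfaces}

Let $\G=(\V,\E)$ be a finite simple graph. Its even subgraphs form a vector space $\Cy$ over $\Z_2$. The word \emph{cycle} is reserved for simple closed paths. By the high temperature expansion, the partition function of $H(\sigma)=-\sum_{\{x,y\}\in\E}J_{x,y}\sigma_x\sigma_y$ is $2^{|\V|}\prod_e\cosh(\beta J_e)$ times
\begin{equation}
\tZ_\G(W)=\sum_{\Gamma\in\Cy}w(\Gamma),\qquad w(\Gamma)=\prod_{e\in\Gamma}W_e,\qquad W_e=\tanh(\beta J_e).
\end{equation}

\begin{definition}(Flow matrices -- terminology and notation)
\begin{enumerate}
\item $\widehat\E$ is the set of oriented edges. An oriented edge $e$ has origin $o(e)$, terminus $t(e)$ and reversal $\bar e$. A \emph{transition} is a pair $(e,e')$ with $t(e)=o(e')$ and $e'\ne\bar e$.
\item A \emph{flow matrix} is a complex $\widehat\E\times\widehat\E$ matrix $\K$ which vanishes off the transitions. (These are the non-backtracking flow matrices of~\cite{AW17}.) For a closed non-backtracking walk $\gamma$, $\chi_\K(\gamma)$ is the product of $\K_{e,e'}$ over its transitions.
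\item With $\W=\diag(W_e)$ and $W_{\bar e}=W_e$, we denote by
\[
P_\K(W)=\sqrt{\det(1-\K\W)}
\]
the power series with constant term $1$.
\item For $D\subset\E$, $W^D$ is obtained from $W$ by reversing the signs on $D$. Given sets $D_1,\dots,D_r\subset\E$, called \emph{seams}, and $s\in\Z_2^r$, we write $D(s)$ for the symmetric difference of the $D_j$ with $s_j=1$. We also set $\ell(\Gamma)=(|\Gamma\cap D_j|)_{j\le r}\in\Z_2^r$.
\end{enumerate}
\end{definition}

The expansion $\ln\det(1-\K\W)=-\sum_n\frac1n\operatorname{tr}(\K\W)^n$ shows that $P_\K$ depends on $\K$ only through the numbers $\chi_\K(\gamma)$.

We rely on the Kac-Ward formula with crossings (\cite{She60,KLM13}, \cite[Theorem 5.1]{AW17}). For a drawing of $\G$ in the plane, with polygonal edges in general position, there is a flow matrix $\K$, of modulus one on all transitions, such that
\begin{equation}\label{eq:cross}
P_\K(W)=\sum_{\Gamma\in\Cy}(-1)^{n_0(\Gamma)}w(\Gamma),
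\end{equation}
where $n_0(\Gamma)$ counts the crossings of $\Gamma$ away from the vertices. For straight edges the entries are $\exp(\frac i2\angle(e,e'))$. The polygonal case follows by subdividing at the corners and contracting again, as in Lemma~\ref{lem:minor} below.

The \emph{Euler genus} of a closed surface is $2$ minus its Euler characteristic. The Euler genus $h(\G)$ of a graph is the least Euler genus of a surface, orientable or not, in which it embeds.

\begin{theorem}[The surface formula]\label{thm:surface}
Let $\G$ be embedded in a closed surface $\Sigma$ of Euler genus $h$. There are a flow matrix $\K_0$, non-zero on all transitions, and seams $D_1,\dots,D_h$ such that
\begin{equation}\label{eq:surface}
\tZ_\G=\sum_{s\in\Z_2^h}c_sP_s,\qquad P_s(W):=P_{\K_0}(W^{D(s)}),\qquad |c_s|=2^{-h/2}.
\end{equation}
Here $\ell(\Gamma)$ gives the coordinates of the class of $\Gamma$ in $H_1(\Sigma;\Z_2)$, and $P_{\K_0}=\sum_{\Gamma}\varphi(\ell(\Gamma))\,w(\Gamma)$ with a function $\varphi$ of modulus one, $\varphi(0)=1$.
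\end{theorem}

This result is known. Four terms appear already in Kaufman's solution on the torus~\cite{Kau49}. The Pfaffian form in general genus is due to Galluccio and Loebl~\cite{GL99} and Tesler~\cite{Tes00}, and the Kac-Ward form on orientable surfaces is in~\cite{Cim10}. For the Ising model on non-orientable surfaces see~\cite{Gob13,Pha20}. A derivation in the present notation is given in the Appendix.

\begin{definition}
The \emph{Kac-Ward number} $\kappa(\G)$ is the least $N$ for which there are flow matrices $\K_1,\dots,\K_N$ and constants $c_j\in\C$ with
\begin{equation}\label{eq:rep}
\tZ_\G=\sum_{j=1}^Nc_jP_{\K_j}.
\end{equation}
\end{definition}

No symmetry is required of the $\K_j$, nor any relation among them. Rescaling the weights amounts to rescaling the columns of $\K$, so Theorem~\ref{thm:surface} gives $\kappa(\G)\le2^{h(\G)}$.

\section{Flow matrices with square determinants}

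\subsection{Admissible matrices and minors}

We call $\K$ \emph{admissible} if $P_\K$ is a polynomial.

\begin{lemma}\label{lem:galois}
An identity \eqref{eq:rep} remains valid when its non-admissible terms are omitted.
\end{lemma}

\begin{proof}
The series $P_{\K_j}$ generate a finite Galois extension of the field $\C(W)$ of rational functions. Average \eqref{eq:rep} over the Galois group. This fixes rational functions and annihilates every square root which is not rational. A rational function whose square is a polynomial is itself a polynomial.
\end{proof}

It is convenient to regard $\K$ as a collection of matrices at the vertices. Let $H_v$ be the set of oriented edges with origin $v$, and put
\[
A^v_{ij}=\K_{\bar i,j}\qquad(i,j\in H_v).
\]
Each $A^v$ has zero diagonal, and $\K=JA$, where $A=\bigoplus_vA^v$ and $J$ is the permutation matrix of $e\mapsto\bar e$. For $S\subset\E$, let $A^v_S$ be the principal submatrix indexed by the edges of $S$ at $v$.

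\begin{lemma}\label{lem:basic}
If $\K$ is admissible, then $P_\K=\sum_{\Gamma\in\Cy}\psi_\K(\Gamma)w(\Gamma)$ for some function $\psi_\K$, which we extend by zero to non-even edge sets. For every cycle $C$, with either orientation, and every $S\subset\E$,
\begin{equation}\label{eq:basic}
\chi_\K(C)=-\psi_\K(C),\qquad \prod_v\det A^v_S=\pm\psi_\K(S)^2 .
\end{equation}
\end{lemma}

\begin{proof}
The determinant has degree at most two in each $W_e$, so $P_\K$ is multilinear. Both are invariant under reversing the signs of all weights at one vertex, so only even subgraphs occur. If the weights vanish off $C$, then
\[
(1-\chi_\K(C)w(C))\,(1-\chi_\K(\bar C)w(C))=(1+\psi_\K(C)w(C))^2 ,
\]
which gives the first relation. The second follows by comparing the coefficients of $w(S)^2$ in $\det(1-JA\W)=P_\K^2$.
\end{proof}

The next statement has a counterpart for Pfaffians in~\cite{Gob13}.

\begin{lemma}\label{lem:minor}
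If $\G'$ is a minor of $\G$, then $\kappa(\G')\le\kappa(\G)$.
\end{lemma}

\begin{proof}
Start from \eqref{eq:rep} with admissible terms. An edge $e$ is deleted by setting $W_e=0$. Setting $W_e=1$ turns $\tZ_\G$ into $\tZ_{\G/e}$. Each transition $(f,f')$ of $\G/e$ either is a transition of $\G$, or becomes a pair of transitions when a suitably oriented $e$ is inserted. Define $\K'_{f,f'}$ as $\K_{f,f'}$ or $\K_{f,e}\K_{e,f'}$ accordingly. Taking the Schur complement of the identity block indexed by $\{e,\bar e\}$ gives $P_\K|_{W_e=1}=P_{\K'}$. Any parallel edges can then be deleted.
\end{proof}

\subsection{Local antisymmetry}

In~\cite{AW17} it is shown that certain symmetries of $\K$ imply admissibility. We need a statement in the opposite direction.

\begin{lemma}\label{lem:skew}
Let $\G$ be $2$-connected, and let $\K$ be admissible and non-zero on all transitions. Then for distinct $i,j,k\in H_v$,
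\begin{equation}\label{eq:triple}
A^v_{ij}A^v_{jk}A^v_{ki}=-A^v_{ji}A^v_{kj}A^v_{ik}.
\end{equation}
Consequently there are non-zero numbers $m_i$ with
\begin{equation}\label{eq:skew}
m_iA^v_{ij}=-m_jA^v_{ji}\qquad(v\in\V,\ i,j\in H_v).
\end{equation}
\end{lemma}

\begin{proof}
Since $\G-v$ is connected, the edges $i,j,k$ start three internally disjoint paths from $v$ to some vertex $u$. Number the paths $1,2,3$ and let $\Theta$ be their union. For $x\in\{u,v\}$ put
\[
\theta_x=\frac{A^x_{12}A^x_{23}A^x_{31}}{A^x_{21}A^x_{32}A^x_{13}} .
\]
Let $C_{ab}$ be the cycle which leaves $v$ along path $a$ and returns along path $b$. By \eqref{eq:basic}, $\chi_\K(C_{ab})=\chi_\K(C_{ba})$. Multiply these equalities for $ab=12,23,31$. The factors from the interior vertices of the paths cancel, leaving $\theta_u=\theta_v$.

As $\Theta$ is not even, $\prod_x\det A^x_\Theta=0$. The factors at vertices of degree two are non-zero. Hence $\det A^x_\Theta=0$ for $x=u$ or $x=v$, which means $\theta_x=-1$. This proves \eqref{eq:triple}. For \eqref{eq:skew}, fix $k\in H_v$ and take $m_k=1$ and $m_j=-A^v_{kj}/A^v_{jk}$ for $j\neq k$.
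\end{proof}

\section{Optimality of the surface formula}

The \emph{face-width} $\fw(\G)$ of a graph embedded in $\Sigma$ is the least number of times a non-contractible closed curve meets $\G$. It suffices to consider curves which meet $\G$ only at vertices.

\begin{theorem}\label{thm:main}
For any graph $\G$ embedded in a closed surface $\Sigma$ of Euler genus $h\ge1$,
\begin{equation}\label{eq:main}
\min\big\{2^h,\ \lfloor \fw(\G)/3\rfloor+1\big\}\ \le\ \kappa(\G)\ \le\ 2^h .
\end{equation}
In particular, $\kappa(\G)=2^h$ whenever $\fw(\G)\ge3(2^h-1)$. If $\G$ is $3$-connected and $\fw(\G)\ge3\cdot2^h$, then every representation \eqref{eq:rep} with $2^h$ terms consists of the terms $c_sP_s$ of \eqref{eq:surface}.
\end{theorem}

For example, on the periodic $L\times L$ square lattice with $L\ge9$, no choice of flow matrices reduces the four classical determinants to three.

The difficulty, compared with~\cite{LM11}, is that unrelated matrices give terms with many linear relations among them. Such relations can shorten a formula. In the matching problem, two disjoint copies of $K_{3,3}$ need $13$ Pfaffians rather than $16$~\cite{PS26b}. We show that a term which is not one of the $P_s$ can be recognized near a single vertex, and eliminated at a cost of three units of face-width. The elimination is an instance of the substitution method of algebraic complexity theory~\cite{BCS97}.

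Two standard facts on embeddings will be used (\cite{RV90}; see also \cite{Moh97} and \cite[Section 5.5]{MT01}).
\begin{enumerate}
\item[(F1)] If $\fw(\G)\ge3$, then $\G$ has a $3$-connected minor which is embedded in $\Sigma$ with the same face-width.
\item[(F2)] If $\G$ is $3$-connected and $\fw(\G)\ge3$, then its faces are discs bounded by cycles. The boundaries of the faces at any vertex $v$ form a \emph{wheel}. It consists of the edges at $v$ (the spokes) and a cycle (the rim) which visits the neighbors of $v$ in their cyclic order, possibly along with other vertices.
\end{enumerate}
We denote by $U_v$ the vertex set of the wheel at $v$.

\subsection{Elimination of a term}

\begin{lemma}\label{lem:kill}
Assume \eqref{eq:rep} with admissible matrices. Let $C$ be a cycle with $\psi_{\K_1}(C)\ne1$, and let $\G'$ be a subgraph with no vertex on $C$. Then $\kappa(\G')\le N-1$.
\end{lemma}

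\begin{proof}
Set the weights to zero off $C\cup\G'$. Each determinant factorizes, and with $\lambda_j=\psi_{\K_j}(C)$ and $\K_j'$ the restriction of $\K_j$ to $\G'$,
\[
(1+w(C))\,\tZ_{\G'}=\sum_jc_j\,(1+\lambda_jw(C))\,P_{\K'_j}.
\]
Thus $\tZ_{\G'}$ equals both $\sum_jc_jP_{\K_j'}$ and $\sum_jc_j\lambda_jP_{\K'_j}$. It follows that
\[
(1-\lambda_1)\,\tZ_{\G'}=\sum_{j\ge2}c_j(\lambda_j-\lambda_1)P_{\K'_j}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:width}
In the situation of \textup{(F2)}, $\fw(\G-U_v)\ge\fw(\G)-3$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a non-contractible curve which meets $\G-U_v$ only at vertices, $k$ times in all. Every deleted edge has an end in $U_v$. Sliding the intersections with such edges to these ends, we may assume that $\gamma$ meets $\G$ only at vertices. If $\gamma$ avoids $U_v$, then $\fw(\G)\le k$.

Otherwise, cut $\gamma$ into arcs at its visits to $U_v$, and join each visited vertex to $v$ through a face. This writes $\gamma$, up to free homotopy, as a product of loops based at $v$. One of these loops is non-contractible. It meets $\G$ at $v$, at the two ends of its arc, and at most $k$ more times.
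\end{proof}

\subsection{Terms which cannot be eliminated}

\begin{lemma}\label{lem:flat}
In the situation of \textup{(F2)}, let $\K$ be admissible, with $\psi_\K(C)=1$ for every cycle $C$ contained in a wheel. Then $P_\K=P_s$ for some $s\in\Z_2^h$.
\end{lemma}

\begin{proof}
Every transition at $v$ lies on a cycle of the wheel at $v$. Hence, by \eqref{eq:basic}, $\K$ is non-zero on all transitions. Put $\rho_{e,e'}=\K_{e,e'}/(\K_0)_{e,e'}$, and let $\rho(\gamma)$ be the product of these ratios along a closed walk. Cycles in a wheel are null-homologous, so $\psi_{\K_0}=1$ on them. Therefore $\rho(C)=1$ for all such cycles, with either orientation.

We first show that $\rho$ factorizes at each vertex $v$. Orient the rim, list its vertices as $x_1,\dots,x_n$, and let $F(p)$ be the product of the ratios for the rim's transitions at $x_1,\dots,x_p$. Since $F(n)=1$, the function $F$ extends periodically. Consider a transition $(e,e')$ at $v$ with $o(e)=x_p$ and $t(e')=x_q$, and close it to a cycle by following the rim from $x_q$ to $x_p$. This gives
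\[
1=\rho_{e,e'}\;\alpha_q\;\frac{F(p-1)}{F(q)}\;\beta_p ,
\]
where $\alpha_q$ and $\beta_p$ are the ratios for turning onto the rim at $x_q$ and off it at $x_p$. Hence $\rho_{e,e'}=b_ea_{e'}$ for suitable non-zero numbers $a_e,b_e$. Having done this at all vertices, we obtain
\[
\rho(\gamma)=\prod_{e\in\gamma}\tau_e,\qquad\tau_e=a_eb_e,
\]
for all closed non-backtracking walks.

Next, orient the boundaries of the two faces adjacent to an edge $e$ so that they traverse $e$ in opposite directions. These two cycles lie in the wheel at $o(e)$, and so does the cycle obtained from their union by removing $e$. As $\rho=1$ on all three, $\tau_e\tau_{\bar e}=1$. Thus $\tau$ defines a homomorphism $H_1(\G;\Z)\to\C^*$.

For an arbitrary cycle, \eqref{eq:basic} gives $\rho(C)=\rho(\bar C)=\rho(C)^{-1}$. Cycles generate $H_1(\G;\Z)$, so the homomorphism takes values in $\{\pm1\}$. It is trivial on face boundaries, and therefore it is a character of $H_1(\Sigma;\Z_2)$. In other words, for some $s$, $\rho(\gamma)$ is $-1$ raised to the number of steps of $\gamma$ in $D(s)$. By the trace expansion, $P_\K(W)=P_{\K_0}(W^{D(s)})$.
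\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Theorem~\ref{thm:surface}. We prove by induction on $n$ that $\fw(\G)\ge3n$ implies $\kappa(\G)\ge\min\{2^h,n+1\}$. The case $n=0$ is trivial.

Let $n\ge1$. By (F1) and Lemma~\ref{lem:minor} we may assume that $\G$ is $3$-connected. Take a representation with $N=\kappa(\G)$ terms. By Lemma~\ref{lem:galois} they are all admissible.

Suppose first that each $P_{\K_j}$ is one of the $P_s$. Since the faces are discs, $\ell$ maps $\Cy$ onto $\Z_2^h$, so the $P_s$ are linearly independent. All of them occur in \eqref{eq:surface}, and hence $N\ge2^h$.

Otherwise, by Lemma~\ref{lem:flat}, some term has $\psi_{\K_j}(C)\neq1$ for a cycle $C$ in the wheel at some vertex $v$. Lemmas~\ref{lem:kill} and~\ref{lem:width} and the induction hypothesis then give
\[
N-1\ \ge\ \kappa(\G-U_v)\ \ge\ \min\{2^h,n\}.
\]
This proves \eqref{eq:main}. For $n=2^h$ and $N=2^h$ the last inequality is impossible. Only the first alternative then remains, which proves the uniqueness statement.
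\end{proof}

\subsection{The Pfaffian number}

The \emph{Pfaffian number} of a graph~\cite{Nor09} is the least number of orientations such that the perfect matching polynomial $\sum_M\prod_{e\in M}x_e$ is a linear combination of the Pfaffians of their skew adjacency matrices. In orientable genus $g$ it is at most $4^g$~\cite{GL99,Tes00}. It was shown to be unbounded in~\cite{JML26}, and to reach at least $(8/3)^g$ in~\cite{PS26a}.

\begin{corollary}\label{cor:pf}
For every $g\ge1$ there is a cubic graph of orientable genus $g$ whose Pfaffian number is $4^g$.
\end{corollary}

\begin{proof}
Let $\G$ be a cubic graph on the orientable surface of genus $g$ with $\fw(\G)\ge3(4^g-1)$, for instance the dual of a sufficiently fine triangulation. Following Fisher~\cite{Fis66}, replace each vertex by a triangle. The resulting cubic graph $\G^\triangle$ lies on the same surface, and its vertex set may be identified with $\widehat\E$. Its perfect matchings are in bijection with $\Cy$, by assigning to a matching the edges of $\G$ which it omits. Set $x=1$ on the triangles and $x_e=W_e^{-1}$ for $e\in\E$. The matching polynomial becomes $\tZ_\G/w(\E)$.

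The skew adjacency matrix of an orientation becomes $B+T\W^{-1}$. Here $B$ is block diagonal with respect to the sets $H_v$ and has zero diagonal, and the only non-zero entries of $T$ are $T_{e,\bar e}=-T_{\bar e,e}=\pm1$. Then $\K=TB$ is a flow matrix. Since $T^{-1}=-T$,
\[
w(\E)\,\Pf(B+T\W^{-1})=\pm\sqrt{\det(1-\W TB)}=\pm P_\K(W).
\]
The Pfaffian number of $\G^\triangle$ is thus at least $\kappa(\G)=4^g$. The upper bound $4^g$ gives equality, and also excludes a smaller genus.
\end{proof}

The lower bound is unaffected if the signs are replaced by arbitrary non-zero complex numbers. Unlike the examples of~\cite{PS26a}, these graphs are not bipartite, and their size is exponential in $g$.

\section{Beyond densely embedded graphs}

\subsection{Graphs with shorter formulas}

Theorem~\ref{thm:main} and the result of~\cite{LM11} suggest that $\kappa(\G)=2^{h(\G)}$ for all graphs. This fails by an exponentially large factor.

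\begin{theorem}\label{thm:counter}
If $\G$ becomes planar upon removal of $k$ edges, then $\kappa(\G)\le(k+2)2^{k-1}$. For each $k\ge1$ there is a $3$-connected graph of this kind with $h(\G)=2k$.
\end{theorem}

\begin{proof}
Let $F$ be the set of removed edges. Draw $\G$ so that $\G-F$ has no crossings, and take $\K$ as in \eqref{eq:cross}. For $S\subset F$, let $D_S$ consist of the edges of $\G-F$ which are crossed an odd number of times by $S$. If $\Gamma\cap F=S$, then
\[
n_0(\Gamma)\equiv n_0(S)+|\Gamma\cap D_S|\pmod2 .
\]
In $P_\K$, multiply the weights by $-1$ on $D_S$, by $0$ on $F\setminus S$, and by $z$ on $S$. The result is a polynomial of degree at most $|S|$ in $z$, and its coefficient of $z^{|S|}$ is $\pm\sum_{\Gamma\cap F=S}w(\Gamma)$. This coefficient is a linear combination of the values at $|S|+1$ points $z$, each of which has the form $P_{\K'}$. Summing over $S$ gives $\tZ_\G$ with $\sum_S(|S|+1)=(k+2)2^{k-1}$ terms.

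For the example, let $\G_1$ consist of two copies of $K_4$ joined by a perfect matching. Removing one matching edge leaves a planar graph. Suppose $\G_1$ were embedded in the projective plane. If all cycles of one $K_4$ were contractible, it would lie in a disc, and none of its faces would be incident with all four of its vertices. This is impossible, because the other $K_4$ and the matching edges lie in one such face. So both copies contain non-contractible cycles. These are disjoint, which cannot happen in the projective plane. Hence $h(\G_1)\geq2$.

Now take $k$ disjoint copies of $\G_1$, remove one matching edge from each, complete the remainder to a planar triangulation, and restore the $k$ edges. The resulting graph is $3$-connected. Its Euler genus is at least $2k$, by additivity over components~\cite{SB77,MT01}. One handle for each restored edge gives an embedding of Euler genus $2k$.
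\end{proof}

\subsection{The cubic lattice}

In three dimensions the surface formula has a number of terms exponential in the volume~\cite{RZ00}. Theorem~\ref{thm:main} is too weak to show that this is necessary. For that purpose we combine P\'olya's obstruction to converting a $3\times3$ permanent into a determinant with a rank argument. Disjoint copies of $K_{3,3}$ are also the basis of~\cite{PS26a}, where a counting argument specific to signs is used.

\begin{theorem}\label{thm:3d}
If $\G$ has the disjoint union of $\nu$ copies of $K_{3,3}$ as a minor, then $\kappa(\G)\ge(3/2)^\nu$. In particular, for the box $\Lambda_L=\{1,\dots,L\}^3\subset\Z^3$,
\[
(3/2)^{\lfloor L/3\rfloor^2\lfloor L/2\rfloor}\ \le\ \kappa(\Lambda_L)\ \le\ 2^{3L^3}.
\]
\end{theorem}

\begin{proof}
Denote the vertices of $K_{3,3}$ by $x_p,y_q$, with $p,q\in\Z_3$. For $c\in\Z_3$, let $C_c$ be the hexagon formed by the edges $x_py_q$ with $q-p\ne c$, and $C'_c$ the one formed by those with $q+p\ne c$. We claim that for admissible $\K$,
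\begin{equation}\label{eq:polya}
\prod_c\psi_\K(C_c)=-\prod_c\psi_\K(C'_c).
\end{equation}
We may assume that one side is non-zero. Each of the two triples of hexagons covers all pairs of adjacent edges, so $\K$ is then non-zero on all transitions and Lemma~\ref{lem:skew} applies.

Orient $C_c$ by $x_p\to y_{p+c+1}$, and $C_c'$ by $x_p\to y_{c+1-p}$. At every vertex, the cycles $C_c$ make the three transitions in which the index of the neighbor decreases by one. The cycles $C'_c$ do the same at each $x_p$, but make the reversed transitions at each $y_q$. By \eqref{eq:triple} the two products differ by $(-1)^3$, which proves \eqref{eq:polya}.

Writing $\psi=\psi_\K$, equation \eqref{eq:polya} says that
\[
M(\psi)=\begin{pmatrix}\psi(C_0)&\psi(C_0')&0\\0&\psi(C_1)&\psi(C_1')\\\psi(C_2')&0&\psi(C_2)\end{pmatrix}
\]
has rank at most $2$. For the constant function $1$, the rank is $3$.

By Lemma~\ref{lem:minor} we may take $\G$ to be the disjoint union itself. Then each $P_{\K_j}$ factorizes over the components. Apply the linear map $M^{\otimes\nu}$ to the coefficients in \eqref{eq:rep}, with admissible terms. This writes a matrix of rank $3^\nu$ as a sum of $N$ matrices of rank at most $2^\nu$, so $N\ge(3/2)^\nu$.

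Finally, a $3\times3\times2$ box has a $K_{3,3}$ minor. Indeed, its lower layer contains a subdivided $K_{2,3}$, and its upper layer can be contracted to the sixth vertex. The upper bound follows from $h(\G)\le|\E|$.
\end{proof}

These results do not determine $\kappa$ for every graph. In particular, we have not proved that bounded $\kappa(\G)$ forces bounded genus, and we do not know whether the threshold in Theorem~\ref{thm:main} can be made polynomial in $h$.

\section{Emergence of a surface from the flow matrix}

The terms of \eqref{eq:surface} all come from one matrix, through sign changes of the kind produced by disorder lines. For formulas of this type the Euler genus is the exact measure of complexity, with no assumption on the face-width.

\begin{theorem}\label{thm:seams}
Let $\G$ be $3$-connected. There exist a flow matrix $\K$, seams $D_1,\dots,D_r$ and constants $c_s\in\C$ with
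\begin{equation}\label{eq:seams}
\tZ_\G(W)=\sum_{s\in\Z_2^r}c_s\,P_\K(W^{D(s)})
\end{equation}
if and only if $r\ge h(\G)$.
\end{theorem}

Applied with $r=0$ to $K_5$ and $K_{3,3}$, and combined with Lemma~\ref{lem:minor}, this shows for arbitrary graphs that $\kappa(\G)=1$ only if $\G$ is planar. For antisymmetric vertex weights that is Gobron's theorem~\cite{Gob13}. Compared with~\cite{LM11}, the matrix here is unrestricted, but we count seams rather than non-zero terms and assume $3$-connectivity. In the Ising model, a part of the graph attached at no more than two vertices can be summed out into a constant and an effective coupling, so the $3$-connected case is the essential one.

In the proof, the seams yield a group of symmetries of $\K$. The characters of this group then label the faces of an embedding.

\subsection{Symmetries of the flow matrix}

Split $\C^{\widehat\E}$ into the planes $V_e$, $e\in\E$, with coordinates $(\xi_e,\xi_{\bar e})$ and quadratic form $\xi_e\xi_{\bar e}$. The orthogonal group $O(V_e)$ consists of the diagonal matrices $\diag(u,u^{-1})$ and their products with the exchange of the two coordinates. The latter are reflections. For a vertex $v$ set
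\[
V_v=\bigoplus_{e\ni v}V_e,\qquad
L_v(\K)=\Big\{\xi\in V_v:\ \xi_{\bar i}=\sum_{j\in H_v}A^v_{ij}\,\xi_j\ \text{ for all }i\in H_v\Big\}.
\]
The subspace $L_v(\K)$ has half the dimension of $V_v$. Condition \eqref{eq:skew} says that it is isotropic for the non-degenerate form
\[
q_v(\xi)=\sum_{i\in H_v}m_i\,\xi_i\xi_{\bar i}.
\]
The group $\prod_eO(V_e)$ acts on each $V_v$ and preserves $q_v$. For $a\in\Cy$, let $\sigma_a$ be the element which exchanges the coordinates of $V_e$ for $e\in a$ and is the identity otherwise.

In the next two lemmas $\G$ is $3$-connected, $\K$ is admissible, and $\psi=\psi_\K$ vanishes nowhere on $\Cy$. Since every transition lies on a cycle, $\K$ is non-zero on all transitions. We fix numbers $m_i$ as in Lemma~\ref{lem:skew}.

\begin{lemma}\label{lem:pivot}
Let $a\in\Cy$ satisfy $\psi(\Gamma+a)=\psi(\Gamma)$ for all $\Gamma\in\Cy$. Then there is a flow matrix $\K'$, obeying \eqref{eq:skew} with the same $m_i$, such that $P_{\K'}=P_\K$ and $L_v(\K')=\sigma_aL_v(\K)$ for all $v$.
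\end{lemma}

\begin{proof}
We use the principal pivot transform~\cite{Tsa00}. Let $\Pi$ be the coordinate projection onto the oriented edges of $a$, and $\Pi'=1-\Pi$. By \eqref{eq:basic}, $\det(\Pi'+\Pi A)=\pm\psi(a)^2\ne0$. Hence the subspaces $\sigma_aL_v(\K)$ are the graphs of the blocks of
\[
A'=(\Pi+\Pi'A)(\Pi'+\Pi A)^{-1}.
\]
They are isotropic for $q_v$, so $A'$ obeys \eqref{eq:skew}. In particular it has zero diagonal, and $\K'=JA'$ is a flow matrix.

Let $W^*$ be obtained from $W$ by inverting the weights on $a$, and $\W^*$ the corresponding matrix. Since $\Pi$, $J$ and $\W$ commute,
\begin{align*}
(1-\W JA')(\Pi'+\Pi A)&=\Pi'(1-\W JA)+\Pi(A-\W J)\\
&=(\Pi'-\Pi\W J)(1-\W^*JA).
\end{align*}
As $\det(\Pi'-\Pi\W J)=\pm w(a)^2$, it follows that $\det(1-\K'\W)$ is a constant multiple of the square of
\[
w(a)P_\K(W^*)=\sum_\Gamma\psi(\Gamma)\,w(\Gamma+a)=P_\K(W).
\]
The constant is $1$, as one sees at $W=0$.
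\end{proof}

\begin{lemma}\label{lem:gauge}
Let $\K'$ be a flow matrix which obeys \eqref{eq:skew} with the same $m_i$, and assume $P_{\K'}=P_\K$. Then $\K'=U^{-1}\K U$ with $U=\diag(u_e)$ and $u_eu_{\bar e}=1$. In particular, $UL_v(\K')=L_v(\K)$ for all $v$.
\end{lemma}

\begin{proof}
For $i\neq j$ in $H_v$ put $\rho_{ij}=A'_{ij}/A_{ij}$. These ratios are non-zero and symmetric in $i,j$. By \eqref{eq:basic}, their product along every cycle is $1$.

We first claim that for distinct $i,j,k,l\in H_v$,
\begin{equation}\label{eq:four}
\rho_{ij}\rho_{kl}=\rho_{ik}\rho_{jl}=\rho_{il}\rho_{jk}.
\end{equation}
Call the pairing $ij|kl$ \emph{linked} if $\G-v$ contains disjoint paths from $t(i)$ to $t(j)$ and from $t(k)$ to $t(l)$. In that case, join the two paths by a shortest path in $\G-v$ to form a tree. The tree defines cycles $C_{ik},C_{jl},C_{il},C_{jk}$ through $v$. Away from $v$, the first two use the same unoriented transitions as the last two, with the same multiplicities. Hence $\rho_{ik}\rho_{jl}=\rho_{il}\rho_{jk}$.

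Since $\G-v$ is $2$-connected, Menger's theorem gives two disjoint paths from $\{t(i),t(j)\}$ to $\{t(k),t(l)\}$. So for each of the three pairings, one of the other two is linked. At least two pairings are therefore linked, and \eqref{eq:four} follows.

Fix $k\in H_v$. By \eqref{eq:four}, $\rho_{ki}\rho_{kj}/\rho_{ij}$ does not depend on the choice of distinct $i,j\in H_v\setminus\{k\}$. Let $u_k$ be a square root of this number, and $u_i=\rho_{ki}/u_k$ for $i\neq k$. Then $\rho_{ij}=u_iu_j$ for all $i\ne j$ in $H_v$.

The numbers $z_e=u_eu_{\bar e}$ now have product $1$ along every cycle. Each edge $e$ forms, with two internally disjoint paths between its ends, three cycles of which two contain $e$. Comparing their products gives $z_e^2=1$. Hence $z_{\{x,y\}}=\epsilon_x\epsilon_y$ for some signs $\epsilon_x$. Replacing $u_i$ by $\epsilon_{o(i)}u_i$ leaves the products $u_iu_j$ at each vertex unchanged and makes $z_e=1$. Then $\K'_{\bar i,j}=u_{\bar i}^{-1}\K_{\bar i,j}u_j$, as claimed.
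\end{proof}

\subsection{Construction of the embedding}

\begin{proof}[Proof of Theorem~\ref{thm:seams}]
For $r\ge h(\G)$ the formula is provided by Theorem~\ref{thm:surface}, with empty seams added if needed.

Conversely, assume \eqref{eq:seams}. Sign changes do not affect admissibility, so $\K$ is admissible by Lemma~\ref{lem:galois}. Comparing coefficients gives
\[
1=\psi(\Gamma)\sum_sc_s(-1)^{s\cdot\ell(\Gamma)}\qquad(\Gamma\in\Cy).
\]
Thus $\psi$ vanishes nowhere on $\Cy$, and it is invariant under translations by the subspace $\Cy_0=\ker\ell$, whose codimension in $\Cy$ is at most $r$.

\emph{The group.} For $g\in\prod_eO(V_e)$, let $a(g)$ be the set of edges on which $g$ is a reflection. Let $\mathfrak S$ be the group of those $g$ which preserve all $L_v(\K)$ and have $a(g)\in\Cy_0$. By Lemmas~\ref{lem:pivot} and~\ref{lem:gauge}, for each $a\in\Cy_0$ this group contains an element $U\sigma_a$. So the homomorphism $g\mapsto a(g)$ maps $\mathfrak S$ onto $\Cy_0$.

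An element of the kernel is a diagonal matrix $\diag(u_e)$ with $u_eu_{\bar e}=1$, and with $u_iu_j=1$ for all $i\ne j$ in each $H_v$. All degrees are at least three and $\G$ is connected, so the kernel is $\{\pm1\}$. Any other $g\in\mathfrak S$ has $g^2\in\{\pm1\}$ and is a reflection on some $V_e$. Hence $g^2=1$. We conclude that
\[
\mathfrak S\cong\Z_2^{\,\dim\Cy_0+1}.
\]

\emph{The sides of an edge.} Each $V_e$ is the sum of two orthogonal, non-isotropic, $\mathfrak S$-invariant lines. If some element of $\mathfrak S$ acts on $V_e$ as a reflection, take its eigenlines. If none does, then $\mathfrak S$ acts on $V_e$ by scalars, and any orthogonal pair of non-isotropic lines will do. We call these lines the \emph{sides} of $e$, and label each by the character through which $\mathfrak S$ acts on it. The action is faithful, so the labels generate the dual group. In particular, at least $\dim\Cy_0+1$ distinct labels occur.

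\emph{The cyclic order at a vertex.} For a label $\omega$, let $V_v^\omega\subset V_v$ be the span of the sides at $v$ with that label. The form $q_v$ is non-degenerate on $V_v^\omega$. Since $L_v(\K)$ is invariant,
\[
L_v(\K)=\bigoplus_\omega\big(L_v(\K)\cap V^\omega_v\big).
\]
Each summand is isotropic, and so has dimension at most $\frac12\dim V_v^\omega$. The dimensions add up to $\frac12\dim V_v$, so equality holds throughout. Thus each label occurs on an even number of sides at $v$.

Form a multigraph $X_v$, with loops allowed, whose nodes are the labels occurring at $v$. Each edge $e\ni v$ contributes an edge joining the labels of its two sides. We have just seen that all degrees in $X_v$ are even. Moreover, $X_v$ is connected. If it were not, $L_v(\K)$ would split as a direct sum along a non-trivial partition of the edges at $v$. Then $A^v$ would be block diagonal, whereas all its off-diagonal entries are non-zero. Hence $X_v$ has an Euler tour. The tour arranges the edges at $v$ in a cyclic order $e_1,\dots,e_d$, and assigns to each a first and a second side. The second side of $e_k$ has the same label as the first side of $e_{k+1}$.

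\emph{The surface.} Take a disc for each vertex and a band for each edge $e$, and name the two long sides of the band after the sides of $e$. Attach the bands to the disc of $v$ in the cyclic order just found, so that the second side of $e_k$ is adjacent to the first side of $e_{k+1}$. The bands may be twisted. The label is constant along each boundary component of the resulting surface. The number $f$ of these components therefore satisfies $f\ge\dim\Cy_0+1$. Capping them with discs embeds $\G$ in a closed surface of Euler genus
\[
2-|\V|+|\E|-f\ =\ \dim\Cy+1-f\ \le\ \dim\Cy-\dim\Cy_0\ \le\ r.\qedhere
\]
\end{proof}

\appendix

\section{From the formula with crossings to the surface formula}

For completeness we derive Theorem~\ref{thm:surface} from \eqref{eq:cross}, using the drawings of~\cite{Tes00,LM11}.

After removal of a small disc disjoint from $\G$, the surface $\Sigma$ is a disc with $h$ bands attached. In the orientable case the bands form $h/2$ interlaced pairs. In the non-orientable case they may be taken side by side, each with a half twist. By an isotopy we place the vertices in the central disc and let the edges pass through the bands in parallel strands. Let $n_j(\Gamma)$ be the number of strands of $\Gamma$ in band $j$, and let $D_j$ be the set of edges with an odd number of strands there. Then $\ell_j(\Gamma)=n_j(\Gamma)\bmod2$ are coordinates of the homology class of $\Gamma$. Now project to the plane.

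In the orientable case the two bands of each pair overlap once, so $n_0=\sum_jn_{2j-1}n_{2j}$. The matrix of \eqref{eq:cross} serves as $\K_0$, with
\[
\varphi(\ell)=\prod_j(-1)^{\ell_{2j-1}\ell_{2j}} .
\]

In the non-orientable case the strands within a band cross pairwise once, so $n_0=\sum_j\binom{n_j}2$. To obtain $\K_0$, multiply the weight of each edge by $i$ for each of its strands. Since $(-1)^{\binom n2}\,i^n=i^{n^2}$, and $n^2\bmod4$ is the parity of $n$, this gives
\[
\varphi(\ell)=\prod_ji^{\ell_j},\qquad\ell_j\in\{0,1\}.
\]

For $x,y\in\{0,1\}$ one has
\[
(-1)^{xy}=\tfrac12\big[1+(-1)^x+(-1)^y-(-1)^{x+y}\big],\qquad
i^{-x}=\tfrac{1-i}2+\tfrac{1+i}2(-1)^x .
\]
In both cases, therefore, $1/\varphi(\ell)=\sum_sc_s(-1)^{s\cdot\ell}$ with $|c_s|=2^{-h/2}$. Multiplying by $\varphi(\ell(\Gamma))\,w(\Gamma)$ and summing over $\Gamma\in\Cy$ yields \eqref{eq:surface}.

\end{document}
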